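# Bray's volume conjecture from the Bochner formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bray's volume comparison conjecture was recently proved by Jiang, Li and Wang using Ricci flow and Perelman's entropy. We give an elementary proof, including the equality case. We apply the Bochner formula to the first $n+1$ nonconstant Laplace eigenfunctions and compute the volume from the degree of the map they define.

## 1. Introduction

Write $R$ for scalar curvature and $|\mathbb S^n|$ for the volume of the unit sphere.

**Theorem.** *For every $n\ge3$ there is $\varepsilon_n\in(0,1)$ such that every connected complete Riemannian $n$-manifold $(M,g)$ with*
$$\operatorname{Ric}\ge\varepsilon_n(n-1)g,\qquad R\ge n(n-1)$$
*satisfies $\operatorname{Vol}(M)\le|\mathbb S^n|$. Equality holds if and only if $M$ is isometric to $\mathbb S^n$.*

**Previous results.** Bray [3] conjectured the inequality and proved it for $n=3$. Gursky and Viaclovsky [8] showed that $\varepsilon_3=1/2$ is admissible, and Brendle [4] treated the corresponding equality case. In higher dimensions, Yuan [16] proved the inequality for metrics $C^2$-close to the round one, and Zhang [17] proved it under an upper Ricci bound or axial symmetry. Kwong [11] obtained an explicit bound that agrees with the conjectured one to first order.

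Jiang, Li and Wang [10] proved the full theorem, and Fan and Yu [7] independently obtained the equality case by the same method. This is the only earlier proof in all dimensions known to us. It bounds Perelman's entropy from below using spherical rearrangement and Beckner's inequality. It bounds the entropy from above using Perelman's monotonicity formula and a deep theorem of Ma and Wang [12], by which the normalized Ricci flow of a potential counterexample exists for all time and converges to a round metric. The equality case needs a further argument about Ricci solitons.

**What is new.** Our contribution is a proof by integration by parts on the given manifold. It uses no flow, entropy, rearrangement, sharp Sobolev constant or convergence theory for manifolds. One argument gives both the inequality and the equality case. As in [10], we do not compute a numerical value of $\varepsilon_n$.

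**Idea.** On a potential counterexample, the first eigenfunctions $f_1,\dots,f_{n+1}$ resemble the coordinate functions of $\mathbb S^n$. Thus the matrix
$$k_{ij}=f_if_j+\langle\nabla f_i,\nabla f_j\rangle-\delta_{ij}$$
is small in $H^1$. The trace of the Bochner formula for $k$ contains the scalar curvature, but with an error linear in $k$. Contracting with $I-k$ instead of $I$ makes this error quadratic, and the Ricci bound then makes it negligible. A logarithmic cutoff turns off the correction where $k$ is not small.

Maps to the sphere built from eigenfunctions or almost eigenfunctions come from Colding [6], Petersen [14] and Aubry [1]. Lemma 1 is known from their work, and we include a proof. The quadratic computation in Steps 4 and 5 is a spherical analogue of the harmonic-coordinate proof of positivity of mass near Euclidean space [2, 5].

**Standard tools.** All integrals and norms use the probability measure $\mu=dV/\operatorname{Vol}(M)$. Constants $C$ and $O(\cdot)$ depend only on $n$. We use the Bochner formula, the theorems of Myers and Bishop–Gromov, and the following classical facts.

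- If $M$ is closed and $\operatorname{Ric}\ge(n-1)\kappa g$ with $\kappa>0$, then $\lambda_1\ge n\kappa$ (Lichnerowicz).
- A closed connected manifold with a nonzero solution of $\nabla^2u=-ug$ is isometric to $\mathbb S^n$ (Obata [13]).
- If $M$ is closed and connected and $\operatorname{Ric}\ge\frac12(n-1)g$, the Sobolev inequality and Moser iteration give ([9], [15, Chapters 7 and 9])

$$\Big\|u-\int u\Big\|_{2n/(n-2)}\le C\|\nabla u\|_2,\tag{S}$$
$$|u|+|\nabla u|\le C\|u\|_2\quad\text{if }\Delta u=-\lambda u,\ \ 0<\lambda\le n+1.\tag{E}$$

## 2. Setup

Suppose the theorem is false. Then there is a sequence of closed connected $n$-manifolds, none isometric to $\mathbb S^n$, on which $P=\operatorname{Ric}-(n-1)g$ satisfies
$$P\ge-\delta g,\qquad \operatorname{tr}P\ge0,\qquad \operatorname{Vol}(M)\ge|\mathbb S^n|,\qquad 0<\delta\to0.\tag{1}$$
We omit the sequence index and freely discard finitely many terms. The symbol $o(\cdot)$ refers to this sequence and is uniform on $M$. Put $N=n+1$.

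Bishop's theorem gives $\operatorname{Vol}(M)\to|\mathbb S^n|$. Applied to the orientation cover, it shows that $M$ is orientable. By Bishop–Gromov, balls of radius $r\le1$ have measure at least $r^n/C$. Hence:

**(U)** Uniformly Lipschitz functions that tend to $0$ in $L^2$ tend to $0$ uniformly.

The scalar curvature bound enters only through the following observation. If a symmetric $2$-tensor $H$ has least eigenvalue $s\ge0$, then for every real $t$,
$$\langle P,H\rangle=s\operatorname{tr}P+\langle P,H-sg\rangle\ge-\delta\operatorname{tr}(H-sg)\ge-2n\delta\,|H-tg|.\tag{2}$$

### The eigenfunctions

**Lemma 1.** *The first $N$ positive eigenvalues $\lambda_1\le\dots\le\lambda_N$ of $-\Delta$ tend to $n$.*

*Proof.* Let $u_y=\cos\operatorname{dist}(y,\cdot)$. Bishop's comparison bounds the probability density of $\operatorname{dist}(y,\cdot)$ from above by a function that is independent of $y$ and converges in $L^1$ to the corresponding density on $\mathbb S^n$. So the density itself converges in $L^1$, and uniformly in $y$,
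$$\int u_y\to0,\qquad\int u_y^2\to\frac1N,\qquad\int|\nabla u_y|^2\to\frac nN.$$

By Lichnerowicz, $\lambda_1\ge n-o(1)$. Suppose that $\lambda_N>n+\gamma$ along a subsequence, for some $\gamma\in(0,1)$. Let $\psi_1,\dots,\psi_\ell$, with $\ell\le n$, be orthonormal eigenfunctions for the eigenvalues in $(0,n+\gamma]$. Let $p_y$ be the projection of $u_y$ onto their span. Expanding in eigenfunctions gives
$$\gamma\|u_y-p_y\|_2^2\le\int\big(|\nabla u_y|^2-nu_y^2\big)+o(1)=o(1).$$
By (E) and (U), $u_y-p_y\to0$ uniformly. Since $u_y(y)=1$, Cauchy–Schwarz gives
$$1-o(1)\le p_y(y)^2\le\Big(\frac1N+o(1)\Big)\sum_i\psi_i(y)^2.$$
Integrating in $y$ yields $1\le n/N+o(1)$, a contradiction. ∎

Choose orthogonal eigenfunctions $f=(f_1,\dots,f_N)$ with $\Delta f_i=-\lambda_if_i$ and $\int f_i^2=1/N$. Set
$$\alpha_i=\lambda_i-n,\qquad\bar\alpha=\frac1N\sum_i\alpha_i,\qquad X_i=\nabla f_i,\qquad B_i=\nabla^2f_i+f_ig,$$
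$$k_{ij}=f_if_j+\langle X_i,X_j\rangle-\delta_{ij},\qquad\varphi=\operatorname{tr}k,\qquad\rho=|f|^2-1.$$
Here $k$ is a symmetric $N\times N$ matrix of functions. By (E), $f$, $X_i$ and $k$ are uniformly bounded. We measure all errors against
$$D=\int|B|^2,\qquad\text{where } |B|^2=\sum_i|B_i|^2.$$
Obata's theorem gives $D>0$. **We will reach a contradiction by proving $D\le\frac45D+o(D)$.**

The definitions give
$$dk_{ij}=B_i(X_j,\cdot)+B_j(X_i,\cdot),\qquad\operatorname{tr}B_i=-\alpha_if_i,\qquad\int k_{ij}=\frac{\alpha_i}N\delta_{ij}.\tag{3}$$
Since $\langle B_i,B_j\rangle=\langle\nabla^2f_i,\nabla^2f_j\rangle+(n-\lambda_i-\lambda_j)f_if_j$, the Bochner formula reads
$$\tfrac12\Delta k_{ij}=\langle B_i,B_j\rangle+P(X_i,X_j)-\tfrac12(\alpha_i+\alpha_j)(\delta_{ij}+k_{ij}-2f_if_j).\tag{4}$$
Integrating the trace of (4) gives $D\le C(\delta+|\alpha|)\to0$. By (3) and (S),
$$|\nabla k|\le C|B|,\qquad|\alpha|+\|k\|_{2n/(n-2)}\le C\sqrt D.\tag{5}$$

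In an oriented orthonormal frame $e_1,\dots,e_n$, let $S$ be the $N\times N$ matrix with columns $f,e_1f,\dots,e_nf$. Put $h=\sum_i df_i\otimes df_i$. Then
$$SS^{\mathsf T}=I+k,\qquad S^{\mathsf T}S=I+\hat k,\qquad\text{where }\hat k=\begin{pmatrix}\rho&\frac12d\rho\\[2pt]\frac12\nabla\rho&h-g\end{pmatrix}.$$
These two products have the same eigenvalues, so $|\hat k|=|k|$. In particular,
$$|\rho|+|\nabla\rho|+|h-g|\le C|k|.\tag{6}$$

### The cutoff

Let $\eta=(\delta+D)^{1/(4n)}$ and $\Omega=\{|k|>\eta^2\}$. Then $\eta\to0$ and $\delta/\eta^2\to0$. By (5) and Chebyshev's inequality,
$$\mu(\Omega)\le CD\,(D\eta^{-2n})^{2/(n-2)}=o(D).$$
Define a Lipschitz function $w:M\to[0,1]$ by $w=1$ where $|k|\le\eta^2$, by $w=0$ where $|k|\ge\eta$, and by $w=\frac{\log|k|}{\log\eta}-1$ in between. Then
$$w|k|=o(1),\qquad|k|\,|\nabla w|\le o(1)|B|,\qquad\delta(1-w)|k|\le o(1)|k|^2.\tag{7}$$
It follows that
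$$\int\Big(w|k||B|^2+|k|^3+(1-w)|k|^2\Big)=o(D).\tag{8}$$

## 3. Proof of the theorem

### Step 1. The volume hypothesis

*We claim that*
$$\bar\alpha\le\frac12\int\Big(|k|^2-N\rho^2-\tfrac12(\varphi-N\rho)^2\Big)+o(D).\tag{9}$$
*In particular, $\bar\alpha\le CD$.*

By (5), (6) and (U), $\rho\to0$ uniformly. So $\Phi=f/|f|:M\to\mathbb S^n$ is smooth, and its Jacobian $J=|f|^{-N}\det S$ is uniformly bounded.

We first control the sign of $J$. Differentiate $\det S$ along $e_p$, column by column, in a frame that is parallel at the given point. The derivative of the first column is another column. The derivative of the column $e_qf$ is $B(e_p,e_q)$ minus a multiple of the first column. Hence $|\nabla\det S|\le C|B|$.

By (S), $\det S$ is within $C\sqrt D$ of its mean in $L^{2n/(n-2)}$. Since $|\det S|=\sqrt{\det(I+k)}=1+O(|k|)$, we can orient $M$ so that this mean tends to $1$. The set $\{\det S\le0\}$ then has measure $O(D^{n/(n-2)})=o(D)$.

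Outside this set and $\Omega$, Taylor expansion gives
$$\begin{aligned}J&=\exp\Big(\tfrac12\operatorname{tr}\log(I+k)-\tfrac N2\log(1+\rho)\Big)\\&=1+\tfrac12(\varphi-N\rho)-\tfrac14(|k|^2-N\rho^2)+\tfrac18(\varphi-N\rho)^2+O(|k|^3).\end{aligned}$$
All terms are bounded on $M$, so we may integrate this expansion over $M$ with error $o(D)$. In particular, $\int J\to1$. Since $\int J=\deg\Phi\cdot|\mathbb S^n|/\operatorname{Vol}(M)$, the degree is $1$. Thus $\int J\le1$ by (1). As $\int\varphi=\bar\alpha$ and $\int\rho=0$, this is (9).

### Step 2. The eigenvalue errors are negligible

*We claim that*
$$|\alpha|=o(\sqrt D).\tag{10}$$

Put $m=|B|^2+\langle P,h\rangle$ and $Q=\sum_i\alpha_if_i^2$. The trace of (4) and its integral are
$$\tfrac12\Delta\varphi=2Q+m-N\bar\alpha-\sum_i\alpha_ik_{ii},\qquad\int m=(n-1)\bar\alpha+\frac{|\alpha|^2}N.\tag{11}$$
Step 1 and (5) give $\int m\le CD$, while (2) and (6) give $m\ge-C\delta|k|$. Hence $\|m\|_1=o(\sqrt D)$, and then $\bar\alpha=o(\sqrt D)$ by (11).

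Let $L=\frac12\Delta+N$. For each $i$ we have $L(f_i^2)=1+k_{ii}-\alpha_if_i^2$. Therefore
$$L\rho=\varphi-Q,\qquad\|LQ\|_2\le N|\bar\alpha|+CD=o(\sqrt D).\tag{12}$$
Combining (11) and (12) gives
$$\|L(\varphi-N\rho)-(N+2)Q\|_1=o(\sqrt D).$$
Test this against $Q$, which satisfies $|Q|\le C\sqrt D$:
$$(N+2)\int Q^2=\int(\varphi-N\rho)\,LQ+o(D)=o(D).$$
It follows that $\int|\nabla Q|^2=2N\int Q^2-2\int Q\,LQ=o(D)$ as well. Finally,
$$Q^2+\tfrac14|\nabla Q|^2=\sum_{i,j}\alpha_i\alpha_jf_if_j(\delta_{ij}+k_{ij}),$$
and the right side has integral $|\alpha|^2/N+O(D^{3/2})$. This proves (10).

### Step 3. The corrected trace of the Bochner formula

*We claim that*
$$D\le\frac12\int w|\nabla k|^2+(n-1)\bar\alpha+o(D)\tag{13}$$
*and*
$$\int w|\nabla\varphi|^2+\int\varphi^2=o(D).\tag{14}$$

Fix $c>0$. Until (15), error terms may depend on $c$. Consider the matrix
$$A=I-wk+cw\varphi I.$$
By (7), $A\to I$ uniformly, so the tensor $H=\sum_{i,j}A_{ij}\,df_i\otimes df_j$ is nonnegative. It is the lower right block of
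$$\begin{aligned}S^{\mathsf T}AS&=(1+cw\varphi)(I+\hat k)-w(\hat k+\hat k^2)\\&=(1+cw\varphi)I+(1-w)\hat k+O(|k|^2).\end{aligned}$$
Apply (2) with $t=1+cw\varphi$, and then (7). This gives the key estimate
$$\sum_{i,j}A_{ij}P(X_i,X_j)=\langle P,H\rangle\ge-o(1)|k|^2.$$

Now multiply (4) by $A_{ij}$, sum over $i,j$, and integrate. By (7), $\nabla A=-w\nabla k+cw\nabla\varphi\,I$ up to an error $o(1)|B|$. After integration by parts, the left side is therefore
$$\frac12\int w|\nabla k|^2-\frac c2\int w|\nabla\varphi|^2+o(D).$$
On the right side, the first term contributes $D+o(D)$ and the curvature term contributes at least $-o(D)$. Since $A-I=O(|k|)$, the last term contributes $-(n-1)\bar\alpha+o(D)$, by (3) and (10). Thus
$$D+\frac c2\int w|\nabla\varphi|^2\le\frac12\int w|\nabla k|^2+(n-1)\bar\alpha+o(D).\tag{15}$$
Taking $c=1$ proves (13).

By (5) and Step 1, (15) also gives $\limsup D^{-1}\int w|\nabla\varphi|^2\le C/c$, with $C$ independent of $c$. Since $c$ is arbitrary, $\int w|\nabla\varphi|^2=o(D)$. Now (7), (8) and (10) show that
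$$\|\nabla(w\varphi)\|_2,\qquad\|\varphi-w\varphi\|_2,\qquad\int\varphi=\bar\alpha$$
are all $o(\sqrt D)$. Applying (S) to $w\varphi$ completes the proof of (14).

With (14), inequality (9) simplifies to
$$\bar\alpha\le\tfrac12W+o(D),\qquad\text{where }W=\int\Big(|k|^2-\tfrac12N(N+2)\rho^2\Big).\tag{16}$$

### Step 4. An integration by parts

From now on repeated indices are summed from $1$ to $N$, and $u_{,i}$ means $X_iu$. Put $Z=k_{li,j}\,k_{lj,i}$. *We claim that*
$$\int wZ=-(n-1)W+o(D).\tag{17}$$

Let $\theta_l=k_{lj,j}$ and $v_l=k_{lj}f_j$. By (3) and (6),
$$\theta_l=B_l(X_j,X_j)+B_j(X_l,X_j)=\operatorname{tr}B_l+\tfrac12\varphi_{,l}+O(|k||B|).$$
Hence $\int w|\theta|^2=o(D)$, by (8), (10) and (14). Since $|v|\le C|k|$, also $\int w\,v\cdot\theta=o(D)$.

Consider the vector fields
$$U=k_{li}\big(k_{lj,i}X_j-k_{lj,j}X_i\big),\qquad U'=v_lk_{li}X_i.$$
To compute their divergences, use
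$$[X_j,X_i]=f_jX_i-f_iX_j+O(|B|),\qquad\operatorname{div}X_i=-nf_i+O(|\alpha|),$$
$$f_{j,i}=\delta_{ij}+k_{ij}-f_if_j.$$
The second derivatives in $\operatorname{div}U$ combine into $k_{li}[X_j,X_i]k_{lj}$, and we obtain
$$\begin{aligned}\operatorname{div}U&=Z-|\theta|^2-(n-1)\big(k_{li}k_{lj,i}f_j-v\cdot\theta\big)+O\big(|k||B|^2+|\alpha||k||B|\big),\\ \operatorname{div}U'&=k_{li}k_{lj,i}f_j+v\cdot\theta+|k|^2-N|v|^2+O\big(|k|^3+|\alpha||k|^2\big).\end{aligned}$$
Both fields are bounded by $C|k|(|k|+|B|)$. So (7) gives
$$\int w\operatorname{div}\big(U+(n-1)U'\big)=-\int\big\langle\nabla w,\,U+(n-1)U'\big\rangle=o(D).$$
In this combination the terms $k_{li}k_{lj,i}f_j$ cancel. Using (8) and the bounds on $\theta$, we get
$$\int wZ=-(n-1)\int\big(|k|^2-N|v|^2\big)+o(D).\tag{18}$$

It remains to compute $\int|v|^2$. The vector $v=kf$ is the first column of $kS=S\hat k$, so
$$|v|^2=\rho^2+\tfrac14|\nabla\rho|^2+O(|k|^3).$$
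By (10), (12) and (14), $\|L\rho\|_2=o(\sqrt D)$. Multiplying $L\rho$ by $\rho$ and integrating gives $\int|\nabla\rho|^2=2N\int\rho^2+o(D)$. Thus $\int|v|^2=\frac12(N+2)\int\rho^2+o(D)$, and (18) becomes (17).

### Step 5. Conclusion

Combining (13), (16) and (17) eliminates $\bar\alpha$ and $W$:
$$D\le\frac12\int w\big(|\nabla k|^2-Z\big)+o(D).\tag{19}$$

The rest is pointwise algebra. Put $\Gamma_{ijl}=B_i(X_j,X_l)$ and $T=k_{ij,l}\,k_{ij,l}$. By (6),
$$|\Gamma|^2=|B|^2+O(|k||B|^2),\qquad T=|\nabla k|^2+O(|k||B|^2).$$
By (3), $k_{ij,l}=\Gamma_{ijl}+\Gamma_{jil}$. Since $\Gamma$ is symmetric in its last two indices, Christoffel's formula holds:
$$2\Gamma_{ijl}=k_{ij,l}+k_{il,j}-k_{jl,i}.$$
Square and sum. Since $Z\ge-T$ by Cauchy–Schwarz,
$$4|\Gamma|^2=3T-2Z\ge\tfrac52(T-Z).$$
Hence
$$\tfrac12\big(|\nabla k|^2-Z\big)\le\tfrac45|B|^2+C|k||B|^2.$$
Inserting this in (19) and using (8) gives
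$$D\le\tfrac45D+o(D),$$
which contradicts $D>0$.

So for some $\varepsilon_n\in(0,1)$, every manifold that satisfies the hypotheses of the theorem and has volume at least $|\mathbb S^n|$ is isometric to $\mathbb S^n$. This proves both the inequality and its equality case. ∎
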